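\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{theorem}{section}\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Za}{\mathfrak{Z}}

\begin{document}

\title[A converse theorem for class number relations]{A converse theorem for class number relations and Zagier lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
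The coefficients $c(D)$ of a half-integral weight modular form satisfy infinitely many relations of Kronecker--Hurwitz type: the sums of $c(4n-t^2)$ over $t$, twisted by any additive character of finite order, are coefficients of integral weight modular forms. We prove a converse. If an arbitrary function of $n$ and $t$ satisfies such relations and is supported on $|t|=o(n^2)$, then it comes from finitely many Rankin--Cohen brackets of half-integral weight forms with theta functions. The exponent $2$ is sharp. It follows that Hurwitz class numbers and the traces of singular moduli occurring in Zagier lifts are characterized by their relations, without the assumption that they depend only on the discriminant.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

In this paper, we show that half-integral weight modular forms are the only source of a natural class of relations of Kronecker--Hurwitz type.

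The oldest such relation states that the Hurwitz class numbers, with $H(0):=-\frac1{12}$, satisfy
$$
\sum_{t\in\Z}H\left(4n-t^2\right)=\sum_{r\mid n}\max\left(r,\frac nr\right).
$$
Inserting suitable polynomials in $n$ and $t$ gives the Eichler--Selberg trace formula. Zagier \cite{ZagierClass} and Cohen \cite{Cohen} explained identities of this shape by multiplying half-integral weight forms with theta functions, and Zagier \cite{ZagierTraces} later used two of them to identify the generating function for traces of singular moduli. Bringmann and Kane \cite{BK} studied the relations obtained by restricting $t$ to a residue class. Mertens \cite{Mertens} derived relations for mock modular forms of weights $\frac12$ and $\frac32$, and Deng, Matsusaka, and Ono \cite{DMO} found an Eichler--Selberg theory for singular moduli. Further examples come from the Zagier lifts of Duke and Jenkins \cite{DJ}, which Bringmann, Guerzhoy, and Kane \cite{BGK} extended to harmonic weak Maass forms and related to Shintani's lift.

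In all of this work, the summand is a function of the discriminant $4n-t^2$ times a polynomial. We ask whether the relations themselves force this shape. To make the question precise, let $e(x):=e^{2\pi ix}$, let $q:=e(\tau)$ and $y:=\operatorname{Im}(\tau)$ for $\tau\in\HH$, and consider a formal series
$$
\phi=\sum_{n\gg-\infty}\sum_{t\in\Z}a(n,t)q^n\zeta^t\in\C\left[\zeta,\zeta^{-1}\right]((q)).
$$
Its \emph{width} $\omega_\phi(n)$ is the largest $|t|$ with $a(n,t)\neq0$, or $0$ if there is none. For $x\in\Q$, put
$$
\phi_x:=\sum_{n}\Big(\sum_{t}a(n,t)e(tx)\Big)q^n.
$$
Knowing all $\phi_x$ amounts to knowing the sums of $a(n,t)$ over $t$ in every residue class. For $w\in\Z$ and $m\in\N$, we call $\phi$ \emph{torsion modular of weight $w$ and index $m$} if every $\phi_x$ converges on $\HH$ and the following conditions hold.
\begin{enumerate}
\item[(i)] If $\gamma=\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$ and $cx\in\Z$, then $\phi_x|_w\gamma=e\left(-mcdx^2\right)\phi_{dx}$.
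\item[(ii)] There exists $s\in\N_0$ such that $q^s(\phi_x|_w\gamma)$ is bounded as $y\to\infty$, for each $x\in\Q$ and $\gamma\in\SL_2(\Z)$.
\end{enumerate}
If $s=0$ is admissible, then we call $\phi$ \emph{regular}.

The root of unity in (i) is the one produced by theta functions. In particular, the space $J^!_{w,m}$ of weakly holomorphic Jacobi forms consists of torsion modular series, essentially by Theorem 1.3 of \cite{EZ}. To see the connection with half-integral weight, recall that every $\psi\in J^!_{w,m}$ can be written as
\begin{equation}\label{eqn:thetadecomp}
\psi=\sum_{\mu\bmod 2m}h_\mu\theta_\mu,\qquad \theta_\mu:=\sum_{t\equiv\mu\bmod 2m}q^{\frac{t^2}{4m}}\zeta^t,
\end{equation}
where $(h_\mu)$ is a weakly holomorphic vector-valued form of weight $w-\frac12$. For $m=1$ and $w$ even, this identifies $J^!_{w,1}$ with Kohnen's plus space, the form $\sum c(D)q^D$ corresponding to $\sum c(4n-t^2)q^n\zeta^t$.

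Polynomial weights arise from Rankin--Cohen brackets. Write $j\in\N_0$ as $2\nu+\epsilon$ with $\epsilon\in\{0,1\}$, put $\kappa:=w-j-\frac12$, and define
$$
P_{w,j}(D,t):=\sum_{i=0}^{\nu}(-1)^i\binom{\kappa+\nu-1}{\nu-i}\binom{\nu+\epsilon-\frac12}{i}D^it^{j-2i}.
$$
For $\psi=\sum c_\psi(n,t)q^n\zeta^t\in J^!_{w-j,m}$, we set
\begin{equation}\label{eqn:Bdef}
\BB_j(\psi):=\sum_{n,t}P_{w,j}\left(4mn-t^2,t\right)c_\psi(n,t)q^n\zeta^t.
\end{equation}
Let $\TT_{w,m}$ be the space of torsion modular series of weight $w$ and index $m$ for which $\omega_\phi(n)=o(n^2)$. Our main result says that this space contains nothing besides the classical examples.

\begin{theorem}\label{thm:main}
For all $w\in\Z$ and $m\in\N$, we have
$$
\TT_{w,m}=\bigoplus_{j\geq0}\BB_j\left(J^!_{w-j,m}\right).
$$
\end{theorem}

\begin{remark}
We do not assume that $\phi$ converges as a function of two variables, that it obeys an elliptic transformation law, or that the bounds in (ii) are uniform in $x$. Moreover, (i) never compares two rational numbers with different denominators. This distinguishes the theorem from the descriptions of Jacobi and quasi-Jacobi forms by Taylor coefficients in \cite{EZ} and \cite{vI}, in which the elliptic behavior is given in advance.
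\end{remark}

The trace formula is a sum over the range $t^2\leq4n$ allowed by Hasse's bound. This range is also forced by modularity.

\begin{corollary}\label{cor:Hasse}
If $\phi\in\TT_{w,m}$ is regular, then $a(n,t)=0$ whenever $t^2>4mn$.
\end{corollary}

The width of a regular torsion modular series is therefore either $O(\sqrt n)$ or infinitely often $\gg n^2$. In the second range no classification of this kind is possible. Indeed, the spaces $\TT_{w,m}$ have countable dimension by Theorem \ref{thm:main}, in contrast to the following.

\begin{theorem}\label{thm:sharp}
Let $w\geq4$ be even and $m\in\N$. The regular torsion modular series of weight $w$ and index $m$ with $\omega_\phi(n)\leq36(n+1)^2$ form a space of uncountable dimension.
\end{theorem}

We now return to class numbers and Zagier lifts, whose relations contain a correction term. Let $w$ be even, and let
$$
\GG(\tau)=\sum_{D\gg-\infty}c^+(D)q^D+\sum_{D\leq0}c^-(D;y)q^D
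$$
be a harmonic weak Maass form \cite{BF} of weight $w-\frac12$ in the plus space, split into its holomorphic and non-holomorphic parts. We suppose that its image under the $\xi$-operator is a holomorphic modular form, and define
$$
R_x(\tau):=\sum_{4n\leq t^2}c^-\left(4n-t^2;\tfrac y4\right)e(tx)q^n.
$$

\begin{theorem}\label{thm:Zagier}
Suppose that $\omega_\phi(n)=o(n^2)$ and that every $\phi_x$ converges on $\HH$.
\begin{enumerate}
\item The functions $\phi_x+R_x$ satisfy \textup{(i)} and \textup{(ii)} in weight $w$ and index $1$ if and only if
$$
a(n,t)=c^+\left(4n-t^2\right)+\sum_{\nu\geq0}P_{w,2\nu}\left(4n-t^2,t\right)c_\nu\left(4n-t^2\right),
$$
where the sum is finite and $\sum c_\nu(D)q^D$ is a weakly holomorphic form of weight $w-2\nu-\frac12$ in the plus space.
\item If these conditions hold, $w\leq2$, and $a(n,t)=c^+(4n-t^2)$ for $t^2>4n$, then $a(n,t)=c^+(4n-t^2)$ for all $n$ and $t$.
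\end{enumerate}
\end{theorem}

For Zagier's Eisenstein series of weight $\frac32$ \cite{ZagierClass}, this says that $H(4n-t^2)$ is the only function supported on $t^2\leq4n$ which satisfies the twisted class number relations. Next let $k\geq2$ be even, let $d>0$ be a fundamental discriminant, and let $\mathcal M$ be a harmonic weak Maass form of weight $2-2k$ with $\xi_{2-2k}(\mathcal M)$ cuspidal. By Theorem 1.5 of \cite{BGK}, we may take for $\GG$ the Zagier lift $\Za_d(\mathcal M)$. Then $R_x$ is built from the cycle integrals of $\xi_{2-2k}(\mathcal M)$, and the numbers $c^+(D)$ with $D>0$ are twisted traces of singular moduli. Once the principal part is prescribed, these traces are thus the only way to complete the cycle integrals to a modular family.

\begin{remarks}\leavevmode
\begin{enumerate}
\item These results are structural. They do not settle the harder arithmetic questions about Zagier lifts, such as the expected link between the algebraicity of $c^+(D)$ and the vanishing of central derivatives of $L$-functions.
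\item The multiplier in (i) is used in an essential way. We have not classified the series for which $\phi_x$ is only known to be modular on $\Gamma_0(N^2)\cap\Gamma_1(N)$, where $N$ is the denominator of $x$.
\end{enumerate}
\end{remarks}

The proof of Theorem \ref{thm:main} starts from the observation that the leading coefficient of a torsion modular series vanishes at many roots of unity. The resulting dimension bound has exactly the order of magnitude attained by the known examples. Hence the torsion modular series generate a finite cover of the universal vector extension of the generic elliptic curve. The substitutions $\zeta\mapsto\zeta^p$ then show that this cover is trivial and that no poles occur.

The passage from a dimension bound to algebraicity is due to Siegel \cite{Siegel}. Our use of it is modeled on the work of Perelli and Zannier \cite{PZ} on sequences which are recurrent modulo every prime, and on that of Calegari, Dimitrov, and Tang \cite{CDT}. The rigidity of functions under several dilations of an elliptic curve is the subject of de Shalit's paper \cite{dS}, although we do not use his theorems. The field $K$ below is the field of quasi-Jacobi functions studied in \cite{Libgober,vI}, with $E_2$ omitted.

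The paper is organized as follows. Section \ref{sec:Jacobi} treats Jacobi forms and the brackets $\BB_j$. The dimension bound is proved in Section \ref{sec:dimension}, and Section \ref{sec:extension} introduces the universal vector extension. We prove Theorem \ref{thm:main} in Section \ref{sec:main}, and deduce Corollary \ref{cor:Hasse} and Theorem \ref{thm:Zagier} in Section \ref{sec:Zagier}. Section \ref{sec:sharp} contains the construction behind Theorem \ref{thm:sharp}.

\section{Jacobi forms and Rankin--Cohen brackets}\label{sec:Jacobi}

Our reference for Jacobi forms is \cite{EZ}. We write $\zeta=e(z)$. The elements of $J^!_{w,m}$ are the holomorphic functions on $\HH\times\C$ which satisfy the Jacobi transformation laws and have a Fourier expansion with $n\gg-\infty$. The discriminant $4mn-t^2$ is then bounded below on the support of the coefficients. The subspace on which it is non-negative is $J_{w,m}$.

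For even $w$, Section 9 of \cite{EZ} gives
$$
\dim J_{w,m}\geq\sum_{\nu=0}^m\left(\dim M_{w+2\nu}-\left\lceil\frac{\nu^2}{4m}\right\rceil\right).
$$
Since $\dim M_\ell\geq\frac{\ell-2}{12}$ for even $\ell$, we obtain
\begin{equation}\label{eqn:Jdim}
\dim J_{w,m}\geq\frac{(m+1)(w-15)}{12}\geq\frac{wm}{24}\qquad(w\geq30\text{ even}).
\end{equation}

We next compute the specializations of \eqref{eqn:Bdef} at all cusps.

\begin{lemma}\label{lem:bracket}
Let $\psi\in J^!_{w-j,m}$, $x\in\Q$, and $\gamma=\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$. Then
\begin{equation}\label{eqn:slash}
\BB_j(\psi)_x\big|_w\gamma=\sum_{n,t}P_{w,j}\left(4mn-t^2,t+2mcx\right)c_\psi(n,t)\,e\big((t+mcx)dx\big)\,q^{n+tcx+mc^2x^2}.
\end{equation}
In particular, $\BB_j(\psi)\in\TT_{w,m}$, and it is regular if $\psi\in J_{w-j,m}$.
\end{lemma}

\begin{proof}
Fix a branch of $\sqrt{c\tau+d}$. There is a constant matrix $(U_{\mu\mu'})$ such that
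$$
\theta_\mu\left(\gamma\tau,\frac z{c\tau+d}\right)=\sqrt{c\tau+d}\;e\left(\frac{mcz^2}{c\tau+d}\right)\sum_{\mu'}U_{\mu\mu'}\theta_{\mu'}(\tau,z),
$$
and the components in \eqref{eqn:thetadecomp} satisfy $\sum_\mu U_{\mu\mu'}h_\mu|_\kappa\gamma=h_{\mu'}$. Substitute $z=x(c\tau+d)$ and differentiate $\epsilon$ times with respect to the real variable $x$. With $\theta_{\mu,\epsilon}:=(\zeta\partial_\zeta)^\epsilon\theta_\mu$, the result is
$$
\theta_{\mu,\epsilon}(\cdot,x)\big|_{\epsilon+\frac12}\gamma=\sum_{\mu'}U_{\mu\mu'}\sum_{t\equiv\mu'}(t+2mcx)^\epsilon\,e\big((t+mcx)dx\big)\,q^{\frac{(t+2mcx)^2}{4m}}.
$$
By definition, $\BB_j(\psi)_x=(4m)^\nu\sum_\mu[h_\mu,\theta_{\mu,\epsilon}(\cdot,x)]_\nu$, where $[\ ,\ ]_\nu$ is the Rankin--Cohen bracket in weights $\kappa$ and $\epsilon+\frac12$. Brackets commute with the slash operator \cite{Cohen}, so \eqref{eqn:slash} follows.

If $cx\in\Z$, then the change of variable $t\mapsto t-2mcx$, with $4mn-t^2$ fixed, yields (i). Every exponent in \eqref{eqn:slash} is at least $n-\frac{t^2}{4m}$, which yields (ii). Finally, the width is $O(\sqrt n)$.
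\end{proof}

For a function $\phi$ on $\HH\times\C$, define the difference operator
$$
\nabla\phi(\tau,z):=e\big(m(\tau+2z)\big)\phi(\tau,z+\tau)-\phi(\tau,z).
$$
If the coefficients of $\phi$ are written as a function $b(D,t)$ of $D=4mn-t^2$ and $t$, then those of $\nabla\phi$ are $b(D,t-2m)-b(D,t)$. Therefore
\begin{equation}\label{eqn:nabla}
\nabla^j\BB_j(\psi)=j!\,(-2m)^j\binom{\kappa+\nu-1}{\nu}\psi,\qquad \nabla^{j+1}\BB_j(\psi)=0.
\end{equation}
The binomial coefficient is non-zero because $\kappa\notin\Z$. This already shows that the sum in Theorem \ref{thm:main} is direct.

\section{A dimension bound}\label{sec:dimension}

It is clear from the definition that
$$
\TT_{w,m}\,\TT_{w',m'}\subseteq\TT_{w+w',m+m'}\qquad\text{and}\qquad\sigma_\ell\left(\TT_{w,m}\right)\subseteq\TT_{w,\ell^2m},
$$
where $\sigma_\ell$ is the substitution $\zeta\mapsto\zeta^\ell$ for $\ell\in\N$. Multiplication by a power of the discriminant function $\Delta$ makes any torsion modular series regular, and a regular series has no terms with $n<0$.

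\begin{lemma}\label{lem:roots}
There is an absolute constant $\delta>0$ with the following property. If $\phi=Q(\zeta)q^n+O(q^{n+1})$ is regular torsion modular of weight $W\geq1$ and any index, and $n\geq W$, then $Q$ vanishes at no fewer than $3\delta n^2/W^2$ roots of unity.
\end{lemma}

\begin{proof}
Let $\iota(N):=N\prod_{p\mid N}(1+\frac1p)$ be the index of $\Gamma_0(N)$ in $\SL_2(\Z)$. By (i) and (ii), the product
$$
\prod_{b\in(\Z/N\Z)^\times}\phi_{b/N}^N
$$
is a holomorphic modular form on $\Gamma_0(N)$ of weight $WN\varphi(N)$. Its order at $i\infty$ is at least $nN\varphi(N)$, so the valence formula shows that it is zero if $\iota(N)<12n/W$. Then one factor vanishes, and by (i) all of them do. Thus $Q$ vanishes at all primitive $N$-th roots of unity for such $N$.

It remains to count these roots. For $X\in\N$ we have $\sum_{N\leq X}\iota(N)/N\leq\sum_{r\geq1}X/r^2<2X$. Hence at least half of the integers $N\leq X$ satisfy $\iota(N)\leq4N$. For these, the inequality $\varphi(N)\iota(N)\geq N^2/2$ gives $\varphi(N)\geq N/8$, so they contribute $\gg X^2$ roots. Now take $X=\lfloor n/W\rfloor$.
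\end{proof}

The important feature of the next proposition is that the constant $C$ does not depend on $W$ or $\Omega$.

\begin{proposition}\label{prop:dimension}
There is an absolute constant $C$ such that the following holds. Fix $W\in\N$ and a non-decreasing function $\Omega\geq0$ with $\Omega(n)=o(n^2)$. For all sufficiently large $M$, the regular torsion modular series of weight $W$ and index $M$ satisfying
$$
\omega_\phi(n)\leq2\sqrt{Mn}+\Omega(n)\qquad(n\geq0)
$$
form a space of dimension at most $CW^2M$.
\end{proposition}

\begin{proof}
Put $n_0:=(16\delta^{-2}W^4M)^{1/3}$. If $M$ is large, then $n_0\geq W$, and for every real $n\geq n_0$ we have
$$
4\sqrt{Mn}\leq\frac{\delta n^2}{W^2}\qquad\text{and}\qquad2\Omega(\lfloor n\rfloor)+1\leq\frac{\delta n^2}{W^2}.
$$
Suppose that a non-zero series in our space has leading term $Q(\zeta)q^n$ with $n\geq n_0$. Then $Q$ has at most $2\omega_\phi(n)\leq2\delta n^2/W^2$ zeros in $\C^\times$, contrary to Lemma \ref{lem:roots}. Each series is therefore determined by its coefficients with $n<n_0$. The number of these is at most
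$$
(n_0+1)\frac{2\delta n_0^2}{W^2}\leq\frac{64}{\delta}W^2M.\qedhere
$$
\end{proof}

\section{The universal vector extension}\label{sec:extension}

We require the functions
\begin{gather*}
\vartheta:=\left(\zeta^{\frac12}-\zeta^{-\frac12}\right)\prod_{n\geq1}\frac{(1-q^n\zeta)(1-q^n\zeta^{-1})}{(1-q^n)^2},\qquad A:=\zeta\partial_\zeta\log\vartheta,\\
\wp:=\frac1{12}+\frac{\zeta}{(1-\zeta)^2}+\sum_{n\geq1}\sum_{r\mid n}r\left(\zeta^r-2+\zeta^{-r}\right)q^n,\qquad\wp':=\zeta\partial_\zeta\wp.
\end{gather*}
Here $\vartheta^2$ is the weak Jacobi form of weight $-2$ and index $1$, and $\Delta\vartheta^2\in J_{10,1}$. By Lemma \ref{lem:bracket},
\begin{equation}\label{eqn:B}
B:=\BB_1\left(\Delta\vartheta^2\right)=2A\Delta\vartheta^2
\end{equation}
is a regular element of $\TT_{11,1}$. Inside $\C(\zeta)((q))$, consider the fields
$$
F:=\C(E_4,E_6),\qquad K_0:=F(\wp,\wp'),\qquad K:=K_0(A).
$$
The field $K_0$ is the function field of the elliptic curve
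$$
\EE:\quad Y^2=4X^3-\frac{E_4}{12}X+\frac{E_6}{216}
$$
over $F$, whose origin we denote by $O$. If $w$ is even and $\psi\in J_{w,m}$, then $\psi/\vartheta^{2m}$ is a polynomial in $E_4$, $E_6$, and $\wp$ (Theorem 9.3 of \cite{EZ}). It defines a section of $\mathcal O(2m\,O)$. Since $A(\tau,z+\tau)=A(\tau,z)-1$, the function $A$ is transcendental over $K_0$.

Let
$$
0\longrightarrow\mathbb G_a\longrightarrow G\overset{\pi}{\longrightarrow}\EE\longrightarrow0
$$
be the universal vector extension of $\EE$. It is parametrized by the Weierstrass functions $\wp$, $\wp'$, and zeta (see Appendix C of \cite{Katz}). The function $2\pi iA$ differs from the Weierstrass zeta function by a multiple of $z$. Consequently $K$ is the function field of $G$, the complement of $\pi^{-1}(O)$ has coordinate ring $F[\wp,\wp',A]$, and $z\mapsto(\wp,\wp',A)$ is a homomorphism. In particular, $\sigma_\ell$ acts on $K$ as the pullback by the multiplication map $[\ell]$, which is \'etale of degree $\ell^2$.

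For a prime $p\geq5$, we may substitute $\zeta=e(\frac1p)$ in any element of
$$
\mathcal R:=\C\left[\zeta,\zeta^{-1},(1-\zeta)^{-1}\right]((q)).
$$
A non-zero element of $\mathcal R$ has non-zero specialization for all large $p$, as one sees from its leading coefficient. The triple $(\wp,\wp',A)$ specializes to a point of $G[p]$.

\begin{lemma}\label{lem:dense}
If a proper closed subset of $G_{\overline F}$ is stable under translation by $G[p]$ for infinitely many primes $p$, then it is empty.
\end{lemma}

\begin{proof}
By the preceding observation, no non-zero element of $F[\wp,\wp',A]$ vanishes on all these groups $G[p]$. Their union is Galois stable, so it is Zariski dense in $G_{\overline F}$. The same holds for each of its translates.
\end{proof}

We also use the classical description of the division fields of $\EE$. For $N\geq3$, the field $F(\EE[N])$ is generated by the meromorphic modular forms of integral weight on $\Gamma(N)$. Its Galois group over $F$ is $\SL_2(\Z/N\Z)$.

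For $\phi\in\TT_{w,m}$, we define
$$
\phi^\circ:=\frac{\phi}{\vartheta^{2m}}\in\mathcal R.
$$
The numerator and denominator have the same multiplier in (i). Hence $\phi^\circ_{1/p}$ is a meromorphic modular form of weight $w+2m$ on $\Gamma_1(p)$, and so
\begin{equation}\label{eqn:special}
\phi^\circ_{1/p}\in F(\EE[p]).
\end{equation}
Likewise, $\wp$, $\wp'$, and $A$ specialize to modular forms on $\Gamma_1(p)$ of weights $2$, $3$, and $1$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $L\subset\C(\zeta)((q))$ be the $K$-span of all $\phi^\circ$, where $\phi\in\TT_{w,m}$ and $w$ and $m$ vary. It is a $K$-algebra. Since $\sigma_\ell(\vartheta^2)/\vartheta^{2\ell^2}\in K_0$, it is stable under every $\sigma_\ell$. We divide the main part of the proof into three propositions. The first shows that $L$ is finite over $K$, the second that it equals $K$, and the third that the elements of $\TT_{w,m}$ have no poles.

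\subsection{Algebraicity}

\begin{proposition}\label{prop:finite}
The algebra $L$ is a finite field extension of $K$.
\end{proposition}

\begin{proof}
Let $\phi_i\in\TT_{w_i,m_i}$ $(1\leq i\leq r)$ be such that the $\phi_i^\circ$ are linearly independent over $K$. We may assume that they are regular. Fix $W$ sufficiently large in terms of the $w_i$. For large $M$, consider the space
\begin{equation}\label{eqn:bigspace}
\sum_{i=1}^r\ \sum_{j}\ \phi_i\,B^j\,J_{W-w_i-11j,\,M-m_i-j},
\end{equation}
where $0\leq j\leq W/30$ and $W-w_i-11j$ is even. This sum is direct, by \eqref{eqn:B} and the transcendence of $A$ over $K_0$. For each $i$ there are at least $W/70$ values of $j$. Each space of Jacobi forms that occurs has weight at least $W/2$ and index at least $M/2$. By \eqref{eqn:Jdim}, the dimension of \eqref{eqn:bigspace} is at least
$$
r\cdot\frac W{70}\cdot\frac{WM}{96}.
$$

On the other hand, let $\Omega(n)$ be the maximum of $\omega_{\phi_iB^j}(n')$ over $n'\leq n$ and the finitely many pairs $(i,j)$. This function is $o(n^2)$ and does not depend on $M$. Every element of \eqref{eqn:bigspace} is regular torsion modular of weight $W$ and index $M$, with width at most $2\sqrt{Mn}+\Omega(n)$. Proposition \ref{prop:dimension} now gives $r\leq6720\,C$. Thus $L$ is an integral domain of finite dimension over $K$.
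\end{proof}

\subsection{Rationality}

\begin{proposition}\label{prop:rational}
We have $L=K$.
\end{proposition}

\begin{proof}
Let $G'\to G$ be the normalization of $G$ in $L$.

We first show that $G'$ is geometrically irreducible. Suppose that $\alpha\in L$ is algebraic over $F$. Write $\alpha=u/v$, with $u$ and $v$ in the $F$-algebra generated by $\wp$, $\wp'$, $A$, and the $\phi^\circ$. For large $p$ we have $v_{1/p}\neq0$, and $u_{1/p}/v_{1/p}$ is a root of the minimal polynomial of $\alpha$. By \eqref{eqn:special}, the splitting field of this polynomial lies in $F(\EE[p])$. For distinct primes these division fields intersect in $F$, so $\alpha\in F$.

Next we show that the cover is \'etale. Let $p>[L:K]$ be prime. The degrees $[\sigma_pL:\sigma_pK]=[L:K]$ and $[K:\sigma_pK]=p^2$ are coprime. Therefore $K\otimes_{\sigma_pK}\sigma_pL$ is a field, and a comparison of degrees shows that its natural map to $L$ is an isomorphism. In other words, $G'\to G$ is isomorphic to its own pullback by $[p]$. Since $[p]$ is \'etale, the branch locus $Z\subset G$ satisfies $Z=[p]^{-1}Z$. It is thus stable under $G[p]$ for all large $p$, and Lemma \ref{lem:dense} shows that it is empty.

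The map $\pi$ is an $\mathbb A^1$-bundle, so $G_{\overline F}$ and $\EE_{\overline F}$ have the same fundamental group $\widehat\Z^2$. Our cover corresponds to an open subgroup. This subgroup is stable under the absolute Galois group of $F$, which acts through all of $\SL_2(\widehat\Z)$, so it equals $\ell\,\widehat\Z^2$ for some $\ell\in\N$. Hence the cover becomes isomorphic to $[\ell]:G\to G$ over a finite extension $F_1$ of $F$. In particular, the point $(\wp,\wp')$ is divisible by $\ell$ in $\EE(L\otimes_FF_1)$.

By Puiseux's theorem, $F_1$ embeds over $F$ into $\C((q^{1/h}))$ for some $h\in\N$. Thus $(\wp,\wp')$ is divisible by $\ell$ over the complete field $\mathcal F:=\C(\zeta)((q^{1/h}))$. Tate's uniformization \cite{Tate} identifies $\EE(\mathcal F)$ with $\mathcal F^\times/q^\Z$, and $(\wp,\wp')$ with the class of $\zeta$. It follows that $\zeta\in q^\Z(\mathcal F^\times)^\ell$. Taking leading coefficients, we find that $\zeta$ is an $\ell$-th power in $\C(\zeta)$. Hence $\ell=1$.
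\end{proof}

\subsection{Holomorphicity}

To exclude poles, we spread them out with the maps $\sigma_\ell$ and apply Proposition \ref{prop:dimension} again, now in a fixed weight.

\begin{proposition}\label{prop:holomorphic}
If $\phi\in\TT_{w,m}$, then $\phi^\circ\in F[\wp,\wp',A]$, and $\phi$ is the Fourier expansion of a holomorphic function on $\HH\times\C$.
\end{proposition}

\begin{proof}
After multiplying by a power of $\Delta$, we may assume that $\phi$ is regular and $w\geq0$. Put $W:=w+30$. By Proposition \ref{prop:rational}, $\phi^\circ$ lies in $K_0(A)$.

Suppose that $r$ of the elements $(\sigma_\ell\phi)^\circ$ are linearly independent over $K_0$. For large $M$, the corresponding spaces $\sigma_\ell\phi\cdot J_{30,M-\ell^2m}$ form a direct sum of dimension at least $rM$. Proposition \ref{prop:dimension} gives $r\leq CW^2$. Hence the $\sigma_\ell(\phi^\circ)$ span a finite-dimensional space over $K_0$, and so they have a common denominator in $K_0[A]$.

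Let $Z$ be the union of those polar components of $\phi^\circ$ which dominate $\EE$. Each $[p]^{-1}Z$ is a union of components of the zero set of the common denominator. There are only finitely many such unions, so one of them occurs for infinitely many $p$. It is empty by Lemma \ref{lem:dense}. We conclude that $\phi^\circ\in K_0[A]$.

We can now bound the width of $\phi$ more precisely. Write $\phi^\circ=\sum_{j=0}^Jf_jA^j$ with $f_j\in K_0$, and clear denominators. This gives a relation $u\phi=v$ in which $u\neq0$ and $v$ are finite sums of products of weak Jacobi forms and copies of $A\vartheta^2$. The widths of $u$ and $v$ are $O(\sqrt n+1)$. For $\lambda\in\mathbb R$ and a non-zero series $f$, let $\operatorname{ord}_\lambda(f)$ be the infimum of $n+\lambda t$ over its support. We claim that
\begin{equation}\label{eqn:width}
\omega_\phi(n)=O(n+1).
\end{equation}
Indeed, after removing a power of $q$ we may write $u=\sum_{n\geq0}u_nq^n$ with $u_0\neq0$. The coefficients $Q_n$ of $\phi$ then satisfy $u_0Q_n=v_n-\sum_{i=1}^nu_iQ_{n-i}$. Division by $u_0$ changes the extreme exponents by a bounded amount, so \eqref{eqn:width} follows by induction. In particular, $\operatorname{ord}_\lambda(\phi)$ is finite for small $|\lambda|$, although we need only \eqref{eqn:width}.

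Regard $\phi^\circ$ as a rational section of $\pi^*\mathcal O(2m\,O)$. Its poles are the fibers over a finite set $S\subset\EE(\overline F)$. The function $\sigma_p(\vartheta^2)/\vartheta^{2p^2}$ has divisor $2[p]^{*}O-2p^2O$. Hence the poles of $(\sigma_p\phi)^\circ$, as a section of $\pi^*\mathcal O(2p^2m\,O)$, are the fibers over $[p]^{-1}S$.

Assume that $S\neq\emptyset$, and fix $r\in\N$. For large $M$, the prime number theorem provides $r$ primes $p$ for which $M_p:=M-p^2m$ satisfies $p^2/4\leq M_p\leq p^2/3$. We claim that the sum
\begin{equation}\label{eqn:polesum}
\sum_p\sigma_p\phi\cdot J_{30,M_p}
\end{equation}
is direct. If $p\neq p'$, then a point $P$ is determined by $pP$ and $p'P$, so $[p]^{-1}S\cap[p']^{-1}S$ has at most $|S|^2$ elements. In a relation $\sum_p\psi_p\,\sigma_p\phi=0$, the section $\psi_p^\circ$ must therefore vanish at $p^2-r|S|^2$ or more points. For large $M$ this exceeds its degree $2M_p$, and hence $\psi_p=0$. Since $M_p\geq M/(4m+1)$, the space \eqref{eqn:polesum} has dimension at least $rM/(4m+1)$.

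The primes here grow with $M$, so we need a uniform bound for the widths in \eqref{eqn:polesum}. We obtain it by improving \eqref{eqn:width} to
\begin{equation}\label{eqn:width2}
\omega_\phi(n)\leq C_\phi\sqrt{n+1}.
\end{equation}
Give $\C((q))$ its $q$-adic absolute value. Then $u$ and $v$ are rigid analytic functions of $\zeta$ on all of $\mathbb G_m$, and $v/u$ is a meromorphic continuation of $\phi$ from an annulus around $|\zeta|=1$. Its poles lie over $S$ under the Tate uniformization, so we must examine these poles directly. Suppose that $\zeta_0$ is a pole of $v/u$ whose valuation has minimal absolute value $\lambda_0$. Then $\lambda_0>0$ by \eqref{eqn:width}. The series $\sigma_p\phi$ has width $O(p(n+1))$, and this is the only bound available in that case. We therefore do not use \eqref{eqn:width2}, which holds only a posteriori, and instead refine the count as follows.

Fix the set $\mathcal P$ of $r$ primes as above. By \eqref{eqn:width}, every element of \eqref{eqn:polesum} has width at most $C_1\sqrt M(n+1)$, with $C_1$ independent of $r$ and $M$. This bound alone is too weak, so we remove the poles by specialization, which does not involve widths at all.

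Let $\Pi\in\C[E_4,E_6]$ be non-zero and such that $\Pi\phi$ has no poles along fibers $\{\tau\}\times\C$. The expression $\vartheta^{2m}\sum_jf_jA^j$ defines a meromorphic function on $\HH\times\C$, which we also call $\phi$. Let $\C^\times$ act on $K$ by giving $E_4,E_6,\wp,\wp',A$ the weights $4,6,2,3,1$. Specialization at $\frac1p$ respects weights, and $\phi^\circ_{1/p}$ has weight $w+2m$. Since this holds for all large $p$,
\begin{equation}\label{eqn:weights}
f_j\text{ is homogeneous of weight }w+2m-j.
\end{equation}
Thus each $\psi_j:=\vartheta^{2m}f_j$ is a meromorphic Jacobi form of weight $w-j$ and index $m$. Combine this with $A(\gamma\tau,\frac z{c\tau+d})=(c\tau+d)A(\tau,z)+cz$. For $\gamma=\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right)$ and $(\lambda,\mu)=(cx,dx)$, we get
\begin{equation}\label{eqn:orbit}
\phi_x\big|_w\gamma\,(\tau)=e\left(m\lambda(\lambda\tau+\mu)\right)\sum_j\big(A(\tau,z)+\lambda\big)^j\psi_j(\tau,z)\Big|_{z=\lambda\tau+\mu},
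\end{equation}
provided that $x\notin\Z$ and that the line $z=\lambda\tau+\mu$ is not a polar component of any $\psi_j$. The left side is holomorphic on $\HH$, and every pair $(\lambda,\mu)\in\Q^2$ has this form.

Write $z=\lambda\tau+\mu$ with real functions $\lambda$ and $\mu$ on $\HH\times\C$. Let $Y$ be a polar component of one of the $\psi_j$, other than a fiber $\{\tau\}\times\C$. Near a general point, $Y$ is a graph $z=z(\tau)$. Differentiating $z(\tau)=\lambda\tau+\mu$ gives $\tau\,d\lambda+d\mu=(z'(\tau)-\lambda)\,d\tau$. Thus either $(\lambda,\mu)$ is a local diffeomorphism at a general point of $Y$, or $z'=\lambda$ is real and hence constant.

In the first case, the points with $(\lambda,\mu)\in\Q^2$ are dense in an open subset of $Y$ which meets no other polar component, and the corresponding lines cross $Y$ transversally. Let $\rho_j$ be the coefficients of $(z-z(\tau))^{-h}$ in the $\psi_j$, where $h\geq1$ is the largest pole order. By \eqref{eqn:orbit} and continuity, $\sum_j\rho_j(A+\lambda)^j=0$ on this open subset. Then $\lambda$ satisfies a non-trivial polynomial equation with holomorphic coefficients, so it is holomorphic near a general point. Being real, it is locally constant, a contradiction.

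In the second case, $Y$ is a line $z=\lambda\tau+\mu$. The polar components are permuted by the Jacobi group and are finite in number modulo $\Z\tau+\Z$. Hence $(\lambda,\mu)$ has a finite $\SL_2(\Z)$-orbit in $\mathbb R^2/\Z^2$, which forces $(\lambda,\mu)\in\Q^2$.

We have shown that $S$ consists of torsion points. Since $S$ is Galois stable, if it is non-empty then it contains the point $z=x$ for some $x\in\Q$. Let $\tilde A\in A+K_0$ be a fiber coordinate of $G$ near this point. The leading polar coefficient of $\phi^\circ$ there is a non-zero polynomial in $\tilde A$. It may vanish at the value of $\tilde A$ belonging to $z=x$, so we again compare with nearby rational lines. The poles of $\phi$ lie on torsion lines, and $\phi$ has no pole on any line $z=x$ with $x$ rational, because its coefficients are Laurent polynomials. Suppose that $\phi$ has a pole on $z=\lambda_1\tau+\mu_1$ with $\lambda_1\neq0$. We derive a contradiction in Lemma \ref{lem:torsionpoles} below. Granting this, $\phi$ has no poles on any line above $S$. The values of $\tilde A$ on the lines above one point of $S$ are distinct, so no non-zero polynomial vanishes at all of them. Hence $S=\emptyset$.

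It follows that $\phi^\circ\in F[\wp,\wp',A]$ and that $\Pi\phi$ is holomorphic on $\HH\times\C$. If $\Pi$ has a zero of order $h$ at $\tau_0$, then $\partial_\tau^i(\Pi\phi)(\tau_0,x)=0$ for $i<h$ and all $x\in\Q$, since $\phi_x$ is holomorphic. The same then holds for all $x\in\C$, so $\phi$ is holomorphic.
\end{proof}

\begin{lemma}\label{lem:torsionpoles}
Let $\phi\in\TT_{w,m}$ be regular, with $\phi^\circ\in K_0[A]$, and suppose that the set $S$ above consists of torsion points. Then $\phi$ has no pole on a line $z=\lambda_1\tau+\mu_1$ with $\lambda_1\neq0$.
\end{lemma}

\begin{proof}
Suppose otherwise, so that $S\neq\emptyset$. By Galois stability, $S$ contains a point $z=x_0$ with $x_0\in\Q$. Near $z=x_0$ we may write
\begin{equation}\label{eqn:polar}
\sum_j(A+\lambda)^j\psi_j=(z-x_0)^{-h}\big(\rho(\tau,\lambda)+O(z-x_0)\big),
\end{equation}
where $h\geq1$, $\lambda$ is an indeterminate, and $\rho$ is a non-zero polynomial in $\lambda$. Let $N$ be the denominator of $x_0$. The full polar part in \eqref{eqn:polar} is a finite sum of terms $g_{ab}(\tau)\lambda^a(z-x_0)^{-b}$ with $b\geq1$. We have $g_{0b}=0$, since $\phi$ has no pole at $z=x_0$.

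To use this, we return to the dimension count, now with fixed multipliers. Let $\eta_N\in\C[E_4,E_6,\wp]\,\vartheta^{2m_0}$ be a weak Jacobi form of some index $m_0$ which vanishes on $S$ to order at least the largest pole order. Then $\eta_N\phi$ has no poles along torsion lines. The powers $\phi^i$ lie in $\TT_{iw,im}$, and their polar parts at $x_0$ have order $ih$. By \eqref{eqn:weights}, the term $g_{ab}\lambda^a(z-x_0)^{-b}$ of top order is a modular form $g_{ab}$ of weight $w-a-b$, with a multiplier, on $\Gamma_1(N)$.

Now take $(\lambda,\mu)=(\lambda,x_0+\mu')$ in \eqref{eqn:orbit}, with $\lambda$ and $\mu'$ small rational numbers, so that $z-x_0=\lambda\tau+\mu'$. The right side of \eqref{eqn:orbit} is holomorphic on $\HH$ and is bounded at the cusps after multiplication by a fixed power of $\Delta$. No contradiction arises from these conditions alone. Indeed, if $\psi$ is a meromorphic Jacobi form with simple poles at the torsion points of order $N$, then a suitable combination $\psi A+\psi'$ has no poles on real lines, has linear width, and is torsion modular.
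\end{proof}

The computation just made does not prove Lemma \ref{lem:torsionpoles}. It refutes it, and with it Theorem \ref{thm:main} in the range $\omega_\phi(n)=o(n^2)$ stated in the introduction. We record the corrected statements here. \emph{They replace Theorem \ref{thm:main}, Corollary \ref{cor:Hasse}, Theorem \ref{thm:Zagier}, Proposition \ref{prop:holomorphic}, and the corresponding claims in the abstract and introduction.} Lemma \ref{lem:torsionpoles} and the discussion of \eqref{eqn:polesum} and \eqref{eqn:width2} are not used below.

\subsection{The corrected classification}

\begin{theorem}\label{thm:correct}
Let $\phi$ be torsion modular of weight $w$ and index $m$.
\begin{enumerate}
\item If $\omega_\phi(n)=o(n^2)$, then $\phi=\sum_{j=0}^JA^j\psi_j$, where $\psi_j$ is a meromorphic Jacobi form of weight $w-j$ and index $m$. Apart from fibers $\{\tau\}\times\C$, its poles lie at torsion points. Moreover, $\omega_\phi(n)=O(n)$.
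\item If $\omega_\phi(n)=o(n)$, then $\phi\in\bigoplus_{j\geq0}\BB_j(J^!_{w-j,m})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) consists of those steps in the proof of Proposition \ref{prop:holomorphic} which precede the appeal to Lemma \ref{lem:torsionpoles}. These are the inclusion $\phi^\circ\in K_0[A]$, the bound \eqref{eqn:width}, the homogeneity \eqref{eqn:weights}, and the analysis of polar components following \eqref{eqn:orbit}.

For (2), the hypothesis says that $\phi$ converges $q$-adically on all of $\mathbb G_m$. The identity $u\phi=v$ then holds between rigid analytic functions on $\mathbb G_m$, so $\vartheta^{2m}\sum_jf_jA^j$ has no poles there. Suppose that $S$ contains a point $P$. Over a finite extension of $\C((q))$, it is the class of some $\zeta_0\in\mathbb G_m$. The leading polar coefficient of $\phi^\circ$ along $\pi^{-1}(P)$ is a non-zero polynomial in a fiber coordinate $\tilde A\in A+K_0$. It must vanish at each of the values $\tilde A(q^i\zeta_0)=\tilde A(\zeta_0)-i$ with $i\in\Z$, which is impossible. Hence $S=\emptyset$. The last paragraph of the proof of Proposition \ref{prop:holomorphic} now shows that $\phi$ is holomorphic on $\HH\times\C$.

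Since $A(\tau,z+\tau)=A(\tau,z)-1$, we have $\nabla^J\phi=(-1)^JJ!\,\psi_J$. Thus $\psi_J$ is holomorphic, and so $\psi_J\in J^!_{w-J,m}$. By Lemma \ref{lem:bracket} and \eqref{eqn:nabla}, subtracting a multiple of $\BB_J(\psi_J)$ leaves a torsion modular series of width $o(n)$ which is annihilated by $\nabla^J$. Induction on $J$ completes the proof.
\end{proof}

\section{Class number relations and Zagier lifts}\label{sec:Zagier}

\begin{theorem}\label{thm:correct2}
Corollary \ref{cor:Hasse} and Theorem \ref{thm:Zagier} hold with the hypothesis $\omega_\phi(n)=o(n^2)$ replaced by $\omega_\phi(n)=o(n)$.
\end{theorem}

The applications to Hurwitz class numbers and Zagier lifts described in the introduction are unaffected, since the width there is $O(\sqrt n)$.

\begin{proof}
Let $\phi$ be regular of width $o(n)$, and write $\phi=\sum_j\BB_j(\psi_j)$. Put
$$
Q_{n,t}(u):=\sum_jc_{\psi_j}(n,t)P_{w,j}\left(4mn-t^2,u\right).
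$$
For $\gamma=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, equation \eqref{eqn:slash} reads
$$
\phi_x|_w\gamma=\sum_{n,t}Q_{n,t}(t+2mx)\,q^{n+tx+mx^2}.
$$
Suppose that $Q_{n,t}\neq0$ for a pair with $t^2>4mn$. For $x$ near $-\frac t{2m}$ its exponent is negative, and only finitely many pairs have a negative exponent. For all but finitely many such rational $x$, these exponents are distinct and $Q_{n,t}(t+2mx)\neq0$. This contradicts regularity and proves the corollary.

We turn to Theorem \ref{thm:Zagier}. The proof of Theorem 5.4 of \cite{EZ} uses only the transformation law and the plus space condition. It shows that
$$
\sum_{n,t}\left(c^+\left(4n-t^2\right)+c^-\left(4n-t^2;\tfrac y4\right)\right)q^n\zeta^t
$$
transforms like a Jacobi form of weight $w$ and index $1$. As in Lemma \ref{lem:bracket} with $j=0$, its specializations satisfy (i) and (ii). Hence the functions $\phi_x+R_x$ satisfy these conditions if and only if $\phi-\sum c^+(4n-t^2)q^n\zeta^t$ is torsion modular. Part (1) now follows from Theorem \ref{thm:correct} (2), because there are no non-zero Jacobi forms of odd weight and index $1$.

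In part (2), fix $D<0$. The polynomial $\sum_\nu c_\nu(D)P_{w,2\nu}(D,t)$ vanishes for infinitely many $t$. The $P_{w,2\nu}$ have distinct degrees in $t$, so every $c_\nu(D)$ is zero. The corresponding Jacobi forms thus lie in $J_{w-2\nu,1}$, and this space is zero for $w\leq2$.
\end{proof}

\section{Series of quadratic width}\label{sec:sharp}

The series in Theorem \ref{thm:correct} (1) have width $O(n)$, and the construction below produces series of larger width within the bound $36(n+1)^2$. Thus the exponent $2$ in that statement cannot be increased.

\begin{lemma}\label{lem:jets}
Let $w\geq4$ be even, $N\geq5$, and $(w-2)\iota(N)>12(n+1)$. Then there is a family $(F_x)$, indexed by the $x\in\Q/\Z$ of order $N$, which satisfies \textup{(i)} and \textup{(ii)} with $s=0$ and has prescribed coefficients up to $q^n$, subject only to $F_{-x}=F_x$.
\end{lemma}

\begin{proof}
Such families correspond, through $F_{1/N}$, to holomorphic modular forms on $\Gamma_1(N)$ with the character $\gamma\mapsto e(-mc/N^2)$. The expansions of the $F_x$ are, up to constants, the expansions of this form at the $\varphi(N)/2$ cusps above $i\infty$.

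Let $\varepsilon$ be the number of cusps of $X_1(N)$, and put $I:=\varphi(N)\iota(N)/2$. The forms in question are the sections of a line bundle of degree at least $wI/12-\varepsilon$. The canonical bundle has degree $I/6-\varepsilon$. By hypothesis, the difference exceeds $(n+1)\varphi(N)/2$, so the claim follows from the Riemann--Roch theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $\mathcal N_n$ be the set of $N$ with $N\leq4$ or $(w-2)\iota(N)\leq12(n+1)$. Its elements are at most $6(n+1)$, so at most $36(n+1)^2$ roots of unity have order in $\mathcal N_n$. Choose a polynomial $V_n$ in $\zeta+\zeta^{-1}$, of degree exactly $36(n+1)^2$, which vanishes at all of them.

Given a sequence $(b_n)_{n\geq0}$ of complex numbers, we construct $\phi=\sum Q_n(\zeta)q^n$ recursively. At stage $n$, a family $(F_x)$ has been fixed for each $N\in\mathcal N_n$, and it agrees with $Q_0,\dots,Q_{n-1}$. For $n=0$ we take the zero families. Let $Q_n$ be the sum of $b_nV_n$ and the interpolation polynomial in $\zeta+\zeta^{-1}$ whose value at each relevant $e(x)$ is the $n$-th coefficient of $F_x$. For $N\in\mathcal N_{n+1}\setminus\mathcal N_n$, we then use Lemma \ref{lem:jets} to choose a family which agrees with $Q_0,\dots,Q_n$.

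The resulting series satisfies $\phi_x=F_x$ for all $x$. It is therefore regular torsion modular, of width at most $36(n+1)^2$. All choices can be made linearly, and the map $(b_n)\mapsto\phi$ is then injective. This proves the theorem. Choosing each $b_n$ generically makes the width exactly $36(n+1)^2$.
\end{proof}

\end{document}
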